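\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\demo}{\hfill$\triangle$}
\DeclareMathOperator{\sia}{sia}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{On the Periodic Synchronizing Probability Function and the SIA-Index of Sets of Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic matrix is \emph{SIA} if its powers converge to a matrix of rank one. Chevalier, Gusev, Hendrickx and Jungers conjectured that a set of $n\times n$ stochastic matrices which has an SIA product has one of length at most $2n$. This would give a quadratic bound in \v Cern\'y's problem. We restate the question in terms of the two-player game behind the \emph{synchronizing probability function}, modified so that the chosen word can be repeated at no cost.

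We disprove the conjecture by giving an explicit construction. For every $n\geq 8$, there is a strongly connected synchronizing automaton with $n$ states whose shortest SIA product has length at least $(n+1)^2/9$. The lower bound known before was linear, and the quadratic order is optimal if \v Cern\'y's conjecture holds. We then show that two matrices suffice to force a length of order $n^2/2^{\log^* n}$.
\end{abstract}

\section{SIA Products and the Linear Conjecture}

In a consensus system, agents repeatedly replace their values by weighted averages, each round being described by a stochastic matrix. Suppose that a controller picks the matrix of each round in a finite set. The simplest way to make the agents agree is to repeat one fixed sequence of matrices, and one would like this sequence to be short. For automata, the same question asks for a short word having a power which resets the automaton.

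\begin{definition}
A row-stochastic matrix $P$ is \emph{SIA} (stochastic, indecomposable and aperiodic \cite{Wolfowitz}) if $P^j$ converges to a matrix of rank one. If a set $\Sigma$ of stochastic matrices has an SIA product, its \emph{SIA-index} $\sia(\Sigma)$ is the smallest length of such a product. We write $\sia(n)$ for the largest SIA-index of a set of $n\times n$ matrices, and $\sia_m(n)$ for the largest one among sets of at most $m$ matrices.
\end{definition}

\begin{definition}
An \emph{automaton} with $n$ states is a finite set $\Sigma$ of row-stochastic matrices in $\{0,1\}^{n\times n}$, called \emph{letters}. Products of letters are \emph{words}, and $\Sigma^{\leq t}$ denotes the words of length at most $t$, the empty word included. A word $W$ sends each state $x$ to a state $xW$. A word of rank one is \emph{synchronizing}. An automaton having such a word is \emph{synchronizing}, and the length of the shortest one is its \emph{reset threshold}. An automaton is \emph{strongly connected} if every state can be sent to every other state.
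\end{definition}

A word $W$ is SIA exactly when one of its powers is synchronizing. Indeed, a convergent sequence of binary matrices is eventually constant, and if $W^j$ is synchronizing then $WW^j=W^j$.

\begin{example}\label{ex:cerny}
The \v Cern\'y automaton \cite{Cerny} has states $1,\dots,n$. Its letter $a$ sends $n$ to $1$ and fixes the other states, and its letter $b$ adds $1$ modulo $n$. The reset threshold is $(n-1)^2$. However, the word $ab^{n-1}$ acts as
$$n-1\mapsto n-2\mapsto\dots\mapsto 1\mapsto n\mapsto n,$$
so the SIA-index is at most $n$.\demo
\end{example}

Chevalier, Gusev, Hendrickx and Jungers \cite{CGHJ} introduced the SIA-index and observed that it is small for the classical slowly synchronizing automata. They proved a linear lower bound on $\sia(n)$. They also ran a computer search on automata with up to nine states, in which the index never exceeded $2n$. This led them to the following statement.

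\begin{conj}[Conjecture 1 in \cite{CGHJ}]\label{conj:sia}
For every $n$, we have $\sia(n)\leq 2n$.
\end{conj}

Much of the interest of this conjecture comes from \v Cern\'y's conjecture, according to which the reset threshold is at most $(n-1)^2$. Let $C(n)$ be the largest reset threshold of an automaton with $n$ states. It is shown in \cite{CGHJ}, using \cite{CHJ}, that
\begin{equation}\label{eq:sandwich}
\sia(n)\leq C(n)\leq (n-1)\sia(n).
\end{equation}
Conjecture \ref{conj:sia} would therefore give $C(n)\leq 2n(n-1)$, and any subquadratic bound on $\sia(n)$ would give a subcubic bound on $C(n)$. The published bounds on $C(n)$ are cubic. The bound $(n^3-n)/6$ of Pin and Frankl \cite{Frankl,Pin} was lowered by Szyku\l a \cite{Szykula18}, and then by Shitov \cite{Shitov} to about $0.1654n^3$. We refer to \cite{Szykula26} for a recent survey. As far as we know, no superlinear lower bound on $\sia(n)$ has been given.

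We phrase our bounds with a variant of the \emph{synchronizing probability function} of Jungers \cite{Jungers}, which is the value of a game where one player hides a state and the other tries to locate it. Gonze and Jungers \cite{GJ} used this function to study words merging three states. They described the columns that short words can have, and read explicit strategies for both players from this description. Our bounds rest on a counting argument for automata built from permutation groups of small exponent, and can be written in a similar form, using the columns of all the powers of short words.

Section 2 presents the game with repetitions and its linear programs. In Section 3 we prove that $\sia(n)\geq(n+1)^2/9$ for $n\geq8$, and that Conjecture \ref{conj:sia} fails for every $n\geq15$ (Theorem \ref{thm:main}). The automata used there have a logarithmic number of letters. In Section 4 we bring this number down to two, at the price of a factor of order $2^{\log^*n}$ in the bound (Theorem \ref{thm:few}).

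\section{A Game with Repetitions and the Periodic Synchronizing Probability Function}

Fix an automaton with $n\geq2$ states and an integer $t$. We consider the following game.
\begin{enumerate}
\item Player Two hides a token on a state $x$.
\item Player One selects a word $W\in\Sigma^{\leq t}$ and a number of repetitions $j\geq0$.
\item Player One names a state, and wins if this state is $xW^j$.
\end{enumerate}
Imposing $j=1$ gives back the game of \cite{Jungers,GJ}, whose value is the synchronizing probability function $k(t)$. A strategy of Player Two is a probability distribution on the states, written as a row vector $p$. We denote by $e$ the all-ones row vector of the appropriate size.

\begin{definition}
The \emph{periodic synchronizing probability function} of an automaton $\Sigma$ is
$$\kappa(t)=\min_{p\geq0,\ pe^T=1}\ \ \max_{W\in\Sigma^{\leq t},\ j\geq0,\ 1\leq i\leq n}\ (pW^j)_i.$$
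\end{definition}

This function is non-decreasing and satisfies $k(t)\leq\kappa(t)\leq1$. It determines the SIA-index.

\begin{proposition}\label{prop:reform}
We have $\kappa(t)=1$ if and only if $\Sigma$ has an SIA word of length at most $t$.
\end{proposition}
\begin{proof}
If $W^j$ is synchronizing, it has an all-ones column, and Player One wins against every $p$. Conversely, suppose that $\kappa(t)=1$ and take $p$ uniform. Then some $W^j$ with $W\in\Sigma^{\leq t}$ has an all-ones column, so it is synchronizing.
\end{proof}

Conjecture \ref{conj:sia} thus predicts that $\kappa(2n)=1$ for every synchronizing automaton.

A move of Player One amounts to picking a column of some $W^j$. Let $B(t)$ be the matrix formed by the distinct columns of the matrices $W^j$, for $W\in\Sigma^{\leq t}$ and $j\geq0$. These columns are binary, so there are finitely many of them. We identify each column with the set of states on which it equals one. A strategy of Player One is a probability distribution $q$ on the columns of $B(t)$. The linear programs of \cite{Jungers} carry over to this setting.

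\begin{proposition}
The number $\kappa(t)$ is the optimal value of each of the programs
\begin{align}
&\min_{p,\kappa}\ \kappa\quad\text{s.t.}\quad pB(t)\leq\kappa e,\quad pe^T=1,\quad p\geq0,\label{eq:primal}\\
&\max_{q,\kappa}\ \kappa\quad\text{s.t.}\quad B(t)q\geq\kappa e^T,\quad eq=1,\quad q\geq0.\label{eq:dual}
\end{align}
\end{proposition}
\begin{proof}
Program (\ref{eq:primal}) restates the definition of $\kappa(t)$. It is feasible and bounded, and Program (\ref{eq:dual}) is its dual.
\end{proof}

\begin{example}
For the \v Cern\'y automaton with four states, $k(4)=1/2$ (see \cite{GJ}), whereas $\kappa(4)=1$ by Example \ref{ex:cerny}.\demo
\end{example}

To bound the SIA-index from below, it is now enough to find one distribution $p$ which gives weight less than one to every column of $B(t)$.

\section{A New Bound on the SIA-Index}

In Example \ref{ex:cerny}, the word $ab^{n-1}$ performs a single merge, and each repetition brings a new token to the place where this merge happens. We build automata in which this is impossible. The tokens are moved by a permutation group whose elements all have small order, so that after a few repetitions the same tokens come back. A token can deviate from the group action only by crossing a long path, so that one period allows few deviations.

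The path that we use sends a token back whenever a wrong letter is read. Paths of this kind were used by Martyugin \cite{Martyugin} and by Ananichev and Vorel \cite{AV} to obtain large reset thresholds. It is the choice of the group that makes the construction resist repetition.

\begin{definition}
A \emph{frame} consists of a set $\Omega$ of $r\geq2$ points, a point $o\in\Omega$, and permutations $g_0,g_1,\dots,g_d$ of $\Omega$, with $d\geq1$, such that $og_0=o$ and the group $G=\langle g_0,\dots,g_d\rangle$ is transitive. A positive integer $h$ is an \emph{exponent} of the frame if $g^h=1$ for all $g\in G$.
\end{definition}

\begin{definition}
Given a frame and an integer $\ell\geq2$, the automaton $\cD$ has the $n=r+\ell$ states $\Omega\cup\{o_1,\dots,o_\ell\}$. We put $o_0=o$ and call $o_0,\dots,o_\ell$ the \emph{tail}. The letters $a,b_1,\dots,b_d$ act as follows:
\begin{align*}
xa&=xg_0, & xb_i&=xg_i &&\text{for } x\in\Omega\setminus\{o\},\\
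o_sa&=o_{s+1}, & o_sb_i&=og_i &&\text{for } 0\leq s<\ell,\\
o_\ell a&=o_\ell, & o_\ell b_i&=o.
\end{align*}
The automaton $\cD'$ has the same transitions, except that $o_\ell b_i=o_\ell$.
\end{definition}

Let $\rho$ be the map which fixes $\Omega$ pointwise and sends the tail to $o$. For a sequence of letters $u$, let $\varphi(u)\in G$ be obtained by replacing $a$ by $g_0$ and each $b_i$ by $g_i$. In both automata, every state $x$ and every letter $c$ satisfy
\begin{equation}\label{eq:follow}
\rho(xc)=\rho(x)\varphi(c),\qquad\text{unless } x=o_\ell \text{ and } c\in\{b_1,\dots,b_d\}.
\end{equation}
We call the excluded transitions \emph{exceptional}. Every other transition by a letter $b_i$ ends in $\Omega$.

We first check that these automata have SIA words at all. Moving one token at a time along an orbit of pairs is a classical argument, see \cite{Rystsov00}.

\begin{lemma}\label{lem:sync}
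The automaton $\cD$ is strongly connected and synchronizing. The automaton $\cD'$ is synchronizing.
\end{lemma}
\begin{proof}
Let $h$ be an exponent of the frame. As $G$ is finite, every $g\in G$ equals $\varphi(u)$ for some $u$. Insert $b_1^h$ after each letter $a$ of $u$, and call the result $u_g$. Since $\ell\geq2$, a token starting in $\Omega$ never visits $o_\ell$ while reading $u_g$, and it ends in $\Omega$. By (\ref{eq:follow}), we have $xu_g=xg$ for all $x\in\Omega$, in both automata.

It follows that $o_\ell$ is reachable from every state. In $\cD'$ this state is fixed by all letters, so the tokens can be sent there one after the other, and $\cD'$ is synchronizing. In $\cD$ the letter $b_1$ sends every state into $\Omega$, so $\cD$ is strongly connected.

In $\cD$, consider the words
$$v_i=u_{g_0^{-\ell}}\;a^\ell\, b_i\;u_{g_i^{-1}},\qquad 1\leq i\leq d.$$
The word $v_i$ sends $o$ to $og_i^{-1}$ and fixes the other points of $\Omega$. Hence $u_{g^{-1}}v_iu_g$ sends $og$ to $og_i^{-1}g$ and fixes the other points of $\Omega$. Let $\Gamma$ be the digraph on $\Omega$ with the arcs $(og,\,og_i^{-1}g)$, for $g\in G$ and $1\leq i\leq d$. It is invariant under $G$.

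Let $M$ be the set of those $g\in G$ for which $\Gamma$ has a path from $o$ to $og$. It contains $g_0^{-1},\dots,g_d^{-1}$. If $g,g'\in M$, translating a path from $o$ to $og$ by $g'$ gives a path from $og'$ to $ogg'$, so $gg'\in M$. Thus $M=G$, and $\Gamma$ is strongly connected.

Now apply $b_1$, and then go through the points $x\neq o$ by non-increasing distance to $o$ in $\Gamma$. For each $x$, apply the word associated with the first arc of a shortest path from $x$ to $o$. All the tokens end at $o$.
\end{proof}

The next lemma describes all the powers of a word at once. The important point is that the set $X$ does not depend on $j$.

\begin{lemma}\label{lem:columns}
Let $h$ be an exponent of the frame, and let $W$ be a word of length $t\geq1$ in $\cD$ or in $\cD'$. There is a set $X\subseteq\Omega$ with $|X|\leq h\lfloor t/(\ell+1)\rfloor$ such that
$$\rho(xW^j)=x\varphi(W)^j\qquad\text{for all } x\in\Omega\setminus X\text{ and all } j\geq0.$$
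\end{lemma}
\begin{proof}
Write $W=c_1\cdots c_t$, and extend the sequence $(c_s)$ to all $s\in\mathbb Z$ with period $t$. Call a position $s$ \emph{critical} if $c_s\neq a$ and $c_{s-\ell}=\dots=c_{s-1}=a$. The set of critical positions has period $t$, and two of them are at distance at least $\ell+1$. They therefore occupy at most $\lfloor t/(\ell+1)\rfloor$ residue classes modulo $t$, and at most $h\lfloor t/(\ell+1)\rfloor$ residue classes modulo $ht$.

For each critical position $s\geq1$, put
$$x_s=o\,\varphi(c_1\cdots c_{s-1})^{-1},$$
and let $X$ be the set of these points. As $\varphi(W)^h=1$, we have $x_{s+ht}=x_s$. This gives the bound on $|X|$.

Now let a token start at $x\in\Omega$ and read $c_1c_2\cdots$. Suppose that it uses an exceptional transition, and let $s$ be the first position where this happens. The token was in $\Omega$ at the start and after each earlier letter $b_i$, and it is at $o_\ell$ just before reading $c_s$. So the last $\ell$ letters it has read are all equal to $a$, and $s$ is critical. Applying (\ref{eq:follow}) to the first $s-1$ letters gives $x\varphi(c_1\cdots c_{s-1})=o$, that is, $x=x_s\in X$.

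A token starting in $\Omega\setminus X$ thus never uses an exceptional transition, and (\ref{eq:follow}) gives the conclusion.
\end{proof}

This description provides a strategy for Player Two.

\begin{theorem}\label{thm:game}
For a frame with $r$ points and exponent $h$, the automata $\cD$ and $\cD'$ satisfy
\begin{equation}\label{eq:upper}
\kappa(t)\leq\frac{1+h\lfloor t/(\ell+1)\rfloor}{r}\qquad\text{for all } t\geq0.
\end{equation}
Their SIA-indices are at least $(\ell+1)\lceil (r-1)/h\rceil$.
\end{theorem}
\begin{proof}
Let $p$ be uniform on $\Omega$ and zero elsewhere. The columns of the identity matrix have weight at most $1/r$. Let $W\in\Sigma^{\leq t}$ be non-empty, and let $X$ be given by Lemma \ref{lem:columns}. Since $\varphi(W)^j$ is a permutation, $W^j$ is injective on $\Omega\setminus X$. Each column of $W^j$ therefore contains at most $1+|X|$ points of $\Omega$. So $p$, together with the right-hand side of (\ref{eq:upper}), is feasible for Program (\ref{eq:primal}).

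If there is an SIA word of length $t$, then $\kappa(t)=1$ by Proposition \ref{prop:reform}. Inequality (\ref{eq:upper}) then forces $\lfloor t/(\ell+1)\rfloor\geq\lceil (r-1)/h\rceil$.
\end{proof}

The bound is best when $h=2$. Take $\Omega=(\mathbb Z/2\mathbb Z)^d$ with $d\geq2$, with standard basis $f_1,\dots,f_d$. Let $o=0$, let $g_0$ be the identity, and let $g_i$ be the translation by $f_i$. This frame has $r=2^d$ points and exponent $2$. We denote the corresponding automaton $\cD$ by $\cH_{d,\ell}$.

\begin{example}
The transitions of $\cH_{2,3}$ are the following:
$$\begin{array}{c|ccccccc}
 &00&10&01&11&o_1&o_2&o_3\\\hline
a&o_1&10&01&11&o_2&o_3&o_3\\
b_1&10&00&11&01&10&10&00\\
b_2&01&11&00&10&01&01&00
\end{array}$$
The word $W=a^3b_1a^3b_2$ sends $01$ to $10$ and all the other states to $00$, so $W^2$ is synchronizing. By Theorem \ref{thm:game}, no word shorter than $W$ is SIA.\demo
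\end{example}

For these automata we can also give a strategy for Player One. When $\ell\geq2d+2$, it matches (\ref{eq:upper}) up to $1/r$ at the lengths considered below.

\begin{proposition}\label{prop:exact}
Let $r=2^d$. The automaton $\cH_{d,\ell}$ satisfies
$$\kappa\bigl(N(\ell+1)+2d+2\bigr)\geq 2N/r\qquad\text{for } 1\leq N\leq r/2,$$
and its SIA-index is exactly $r(\ell+1)/2$.
\end{proposition}
\begin{proof}
Let $0=y_0,y_1,\dots,y_{r/2-1}$ be a Gray code of the span of $f_1,\dots,f_{d-1}$, that is, a list of its elements in which each difference $y_s-y_{s-1}$ is a basis vector $f_{i_s}$. Consider the word
$$W_N=(a^\ell b_{i_1})\cdots(a^\ell b_{i_{N-1}})(a^\ell b_d),$$
of length $N(\ell+1)$. A block $a^\ell b_i$ sends the whole tail, including $0$, to $0$. It sends every other state $x$ to $x+f_i$. Put $\theta=y_{N-1}+f_d$. The partial sums of the translations along the blocks of $W_N^2$ run through the set
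$$Y=\{y_s,\ \theta+y_s:\ 0\leq s<N\},$$
which has $2N$ elements. A token starting in $Y$ is thus at $0$ after some number of blocks, and it is at $0$ after each later block. Hence $W_N^2$ sends $Y$ and the tail to $0$.

For $N=r/2$ we have $Y=\Omega$, so $W_{r/2}$ is SIA. Its length $r(\ell+1)/2$ equals the lower bound of Theorem \ref{thm:game}.

For $z\in\Omega$, let $w_z$ be a word in the letters $b_1,\dots,b_d$, of length at most $d+1$, which starts with $b_1$ and acts on $\Omega$ as the translation by $z$. Since $W_N$ sends all states into $\Omega$, on which $w_zw_z$ is the identity, we have
$$(w_zW_Nw_z)^2=w_zW_N^2w_z.$$
The column of this matrix indexed by $z$ contains every state $x$ such that $xw_z\in Y$. Player One picks $z$ uniformly at random and plays this column. For each state $x$, the point $xw_z=xb_1+f_1+z$ is uniform on $\Omega$. So $x$ is covered with probability at least $2N/r$, and we have a feasible solution of Program (\ref{eq:dual}) with this value.
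\end{proof}

It remains to share the states between the group and the tail.

\begin{theorem}\label{thm:main}
For every $n\geq8$, there is a strongly connected synchronizing automaton $\Sigma$ with $n$ states and at most $1+\log_2n$ letters such that
$$\sia(\Sigma)\geq\frac{(n+1)^2}{9}.$$
If $n+1$ is a power of two, one can have $\sia(\Sigma)=(n+1)^2/8$. In particular, Conjecture \ref{conj:sia} fails for every $n\geq15$.
\end{theorem}
\begin{proof}
Choose $r=2^d$ with $(n+1)/3\leq r\leq2(n+1)/3$, and put $\ell=n-r$. As $n\geq8$, we have $d\geq2$ and $\ell\geq2$. Moreover,
\begin{equation}\label{eq:split}
r(\ell+1)=r(n+1-r)\geq\frac{2(n+1)^2}{9}.
\end{equation}
Lemma \ref{lem:sync} and Proposition \ref{prop:exact} show that $\cH_{d,\ell}$ has the required properties. If $n+1$ is a power of two, take $r=(n+1)/2$. Finally, $(n+1)^2/9>2n$ for $n\geq16$, and $\cH_{3,7}$ has $15$ states and SIA-index $32$.
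\end{proof}

By (\ref{eq:sandwich}), a lower bound of larger order would refute \v Cern\'y's conjecture. For sets with an \emph{absorbing state}, that is, a state $z$ such that $P_{zz}=1$ for every matrix $P$ of the set, we obtain the exact order with no assumption. The upper bound below is the usual argument for automata with a sink \cite{Rystsov97}.

\begin{corollary}
For $n\geq8$, the largest SIA-index of a set of $n\times n$ stochastic matrices with an absorbing state lies between $(n+1)^2/9$ and $(n-1)^2$.
\end{corollary}
\begin{proof}
For the lower bound, apply Theorem \ref{thm:game} to $\cD'$, with the frame and the value of $\ell$ chosen in the proof of Theorem \ref{thm:main}.

For the upper bound, let $z$ be absorbing. Since the set has an SIA product, $z$ is reachable from every state $y$. Hence some product $P_y$ of length at most $n-1$ has a positive entry at $(y,z)$. Suppose that a product $P$ has a zero at $(x,z)$, and choose $y$ with $P_{xy}>0$. Column $z$ of $PP_y$ is positive at $x$, and also wherever column $z$ of $P$ is positive. Starting from the identity, at most $n-1$ such steps make this column positive. A stochastic matrix with a positive column is SIA \cite{CGHJ}.
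\end{proof}

The obstruction remains if we only ask for a word with few cycles. This is of interest because \v Cern\'y's conjecture was recently proved for automata having a letter with a single cycle \cite{Zhu}, and one might hope that a short word can always play the role of such a letter.

\begin{corollary}
In $\cH_{d,\ell}$, the map induced by a word of length $t\geq1$ has at least $2^{d-1}-\lfloor t/(\ell+1)\rfloor$ cycles, fixed points included.
\end{corollary}
\begin{proof}
Let $W$ be the word, and let $X$ be given by Lemma \ref{lem:columns}. The orbits of $\varphi(W)$ have at most two points, so $\Omega\setminus X$ meets at least $2^{d-1}-\lfloor t/(\ell+1)\rfloor$ of them. For $x\in\Omega\setminus X$, all the points $\rho(xW^j)$ lie in the orbit of $x$. Points of $\Omega\setminus X$ in different orbits therefore lead to different cycles of $W$.
\end{proof}

\section{A Counterexample with Two Matrices}

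The automata of Theorem \ref{thm:main} have a growing number of letters, while the experiments of \cite{CGHJ} concern two or three matrices. In this section we show that restricting the number of matrices does not save the conjecture. We need large frames with few generators and a small exponent. They come from a standard family of $2$-groups, known from lower bounds in the restricted Burnside problem (see \cite{VZ}).

We use two classical facts \cite{Robinson}. By the Nielsen--Schreier formula, a subgroup of finite index $s$ in a free group of rank $m$ is free of rank $1+(m-1)s$. Also, every proper subgroup of a finite $2$-group has index two in some larger subgroup.

For $m\geq2$, define
\begin{equation}\label{eq:orders}
s_0=1,\qquad s_{i+1}=s_i\,2^{1+(m-1)s_i}.
\end{equation}

\begin{lemma}\label{lem:frames}
Let $m\geq2$ and $j\geq1$, and let $r$ be a power of two with $2\leq r\leq s_j/2^j$. There is a frame with $r$ points, $m$ permutations $g_0,\dots,g_{m-1}$, and exponent $2^j$.
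\end{lemma}
\begin{proof}
Let $F_0$ be the free group of rank $m$, and let $F_{i+1}$ be generated by the squares of the elements of $F_i$. Each $F_{i+1}$ is characteristic in $F_i$, so all these subgroups are normal in $F_0$. A group in which all squares are trivial is abelian. Hence, if $F_i$ is free of finite rank $\nu$, then $F_i/F_{i+1}\cong(\mathbb Z/2\mathbb Z)^\nu$. The Nielsen--Schreier formula now shows by induction that $F_i$ has index $s_i$ in $F_0$.

The group $K=F_0/F_j$ is thus a $2$-group of order $s_j$. Squaring sends $F_i$ into $F_{i+1}$, so $\gamma^{2^j}=1$ for all $\gamma\in K$. Let $\gamma_0,\dots,\gamma_{m-1}$ be the images of the free generators. The subgroup $\langle\gamma_0\rangle$ has at most $2^j$ elements, so its index is a power of two which is at least $r$. Enlarging it by steps of index two, we reach a subgroup $H$ of index exactly $r$ which contains $\gamma_0$.

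Let $\Omega$ be the set of right cosets of $H$, let $o=H$, and let $g_i$ be the right multiplication by $\gamma_i$. This action is transitive, $g_0$ fixes $o$, and $2^j$ is an exponent.
\end{proof}

\begin{example}
For $m=2$, the recurrence (\ref{eq:orders}) gives $s_1=4$ and $s_2=128$. There is therefore a frame with two permutations, $16$ points and exponent $4$. For $n\geq18$, take $\ell=n-16$. By Theorem \ref{thm:game}, the two-letter automaton $\cD$ has SIA-index at least $4(n-15)$. So Conjecture \ref{conj:sia} fails for two matrices as soon as $n\geq31$.\demo
\end{example}

To state the general bound, put $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$. The iterated logarithm $\log^*n$ is the smallest $j$ such that $\exp_j(1)\geq n$.

\begin{theorem}\label{thm:few}
Let $m\geq2$, $j\geq1$ and $8\leq n\leq\exp_j(m-1)$. There is a strongly connected synchronizing automaton $\Sigma$ with $n$ states and at most $m$ letters such that
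$$\sia(\Sigma)\geq\frac{2(n+1)^2}{9\cdot2^{j}}.$$
In particular, for every $n\geq8$,
$$\sia_2(n)\geq\frac{2(n+1)^2}{9\cdot2^{\log^*n}}.$$
\end{theorem}
\begin{proof}
We first check that $s_i/2^i\geq\exp_i(m-1)$ for all $i\geq1$. For $i=1$, both sides equal $2^{m-1}$. If the inequality holds for $i$, then (\ref{eq:orders}) gives
$$\frac{s_{i+1}}{2^{i+1}}=\frac{s_i}{2^i}\,2^{(m-1)s_i}\geq2^{s_i}\geq\exp_{i+1}(m-1).$$

Choose $r$ and $\ell$ as in the proof of Theorem \ref{thm:main}. Since $r\leq n\leq s_j/2^j$, Lemma \ref{lem:frames} provides a frame with $r$ points, $m$ permutations and exponent $2^j$. By Lemma \ref{lem:sync}, the associated automaton $\cD$ is strongly connected and synchronizing.

Both $r$ and $2^j$ are powers of two larger than one, so $\lceil(r-1)/2^j\rceil\geq r/2^j$. Theorem \ref{thm:game} and (\ref{eq:split}) give
$$\sia(\cD)\geq\frac{r(\ell+1)}{2^j}\geq\frac{2(n+1)^2}{9\cdot2^j}.$$
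The last statement is the case $m=2$, $j=\log^*n$.
\end{proof}

The factor $2^{\log^*n}$ grows more slowly than any fixed iterate of the logarithm. One can also keep $j$ fixed and let $m$ grow. For instance, $j=2$ shows that $O(\log\log n)$ matrices suffice for an SIA-index of at least $(n+1)^2/18$.

\section{Conclusion}

We extended the synchronizing probability function to a game in which a word may be repeated for free, and we built automata for which explicit strategies control its value. These automata refute Conjecture \ref{conj:sia} and raise the lower bound on $\sia(n)$ from linear to quadratic. Consequently, the inequality $C(n)\leq(n-1)\sia(n)$ cannot yield a subcubic bound on the reset threshold.

Two questions remain. The first is whether $\sia(n)=O(n^2)$. This holds for sets with an absorbing state and would follow from \v Cern\'y's conjecture, but we have not proved it in general. The second is whether the factor $2^{\log^*n}$ can be removed for two matrices. By Zelmanov's solution of the restricted Burnside problem (see \cite{VZ}), a frame with a fixed number of permutations and a fixed exponent has a bounded number of points, so Theorem \ref{thm:game} alone cannot remove it.

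\begin{thebibliography}{99}

\bibitem{AV}
{\sc D.~Ananichev and V.~Vorel}, {\em A new lower bound for reset threshold of binary synchronizing automata with sink}, Journal of Automata, Languages and Combinatorics, 24 (2019), pp.~153--164.

\bibitem{Cerny}
{\sc J.~\v Cern\'y}, {\em Pozn\'amka k homog\'ennym experimentom s kone\v cn\'ymi automatmi}, Matematicko-fyzik\'alny \v Casopis SAV, 14 (1964), pp.~208--216.

\bibitem{CGHJ}
{\sc P.-Y. Chevalier, V.~V. Gusev, J.~M. Hendrickx, and R.~M. Jungers}, {\em Sets of stochastic matrices with converging products: bounds and complexity}, arXiv:1712.02614 (2017).

\bibitem{CHJ}
{\sc P.-Y. Chevalier, J.~M. Hendrickx, and R.~M. Jungers}, {\em Reachability of consensus and synchronizing automata}, arXiv:1505.00144 (2015).

\bibitem{Frankl}
{\sc P.~Frankl}, {\em An extremal problem for two families of sets}, European Journal of Combinatorics, 3 (1982), pp.~125--127.

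\bibitem{GJ}
{\sc F.~Gonze and R.~M. Jungers}, {\em On the synchronizing probability function and the triple rendezvous time for synchronizing automata}, arXiv:1410.4034 (2014).

\bibitem{Jungers}
{\sc R.~M. Jungers}, {\em The synchronizing probability function of an automaton}, SIAM Journal on Discrete Mathematics, 26 (2012), pp.~177--192.

\bibitem{Martyugin}
{\sc P.~V. Martyugin}, {\em A series of slowly synchronizing automata with a zero state over a small alphabet}, Information and Computation, 206 (2008), pp.~1197--1203.

\bibitem{Pin}
{\sc J.-E. Pin}, {\em On two combinatorial problems arising from automata theory}, Annals of Discrete Mathematics, 17 (1983), pp.~535--548.

\bibitem{Robinson}
{\sc D.~J.~S. Robinson}, {\em A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Rystsov97}
{\sc I.~K. Rystsov}, {\em Reset words for commutative and solvable automata}, Theoretical Computer Science, 172 (1997), pp.~273--279.

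\bibitem{Rystsov00}
{\sc I.~K. Rystsov}, {\em Estimation of the length of reset words for automata with simple idempotents}, Cybernetics and Systems Analysis, 36 (2000), pp.~339--344.

\bibitem{Shitov}
{\sc Y.~Shitov}, {\em An improvement to a recent upper bound for synchronizing words of finite automata}, Journal of Automata, Languages and Combinatorics, 24 (2019), pp.~367--373.

\bibitem{Szykula18}
{\sc M.~Szyku\l a}, {\em Improving the upper bound on the length of the shortest reset word}, in STACS 2018, LIPIcs, 2018, pp.~56:1--56:13.

\bibitem{Szykula26}
{\sc M.~Szyku\l a}, {\em Synchronizing automata: open problems}, EPTCS, 451 (2026), pp.~33--47; arXiv:2608.24245.

\bibitem{VZ}
{\sc M.~Vaughan-Lee and E.~I. Zelmanov}, {\em Bounds in the restricted Burnside problem}, Journal of the Australian Mathematical Society (Series A), 67 (1999), pp.~261--271.

\bibitem{Wolfowitz}
{\sc J.~Wolfowitz}, {\em Products of indecomposable, aperiodic, stochastic matrices}, Proceedings of the American Mathematical Society, 14 (1963), pp.~733--737.

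\bibitem{Zhu}
{\sc Y.~Zhu}, {\em The \v Cern\'y conjecture for one-cluster automata via annular spectral descent}, arXiv:2607.19675 (2026).

\end{thebibliography}

\end{document}
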